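\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\gT}{\mathsf{T}}
\newcommand{\gH}{\mathsf{H}}
\newcommand{\gS}{\mathsf{S}}
\DeclareMathOperator{\rk}{rk}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Positive curvature, torus symmetry, and shortest cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kennard, Wiemeler, and Wilking computed the rational cohomology of closed, oriented, positively curved manifolds with an isometric $\gT^9$-action whose isotropy groups near a fixed point have an odd number of components. For $\gT^6$-actions they computed it up to a third of the dimension. We give a shorter proof of both results. Linear programming duality replaces the classification and embedding of cubic graphs in the first. A change of weights and two applications of one lifting lemma replace the case analysis in the second.
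\end{abstract}

\maketitle

In \cite{KWW2}, Kennard, Wiemeler, and Wilking used regular matroids to obtain the following theorem. The purpose of this paper is to give a simpler proof. Throughout, manifolds are connected and cohomology has rational coefficients.

\begin{main}\label{thm:main}
Let $\gT^d$ act effectively and isometrically on a closed, oriented Riemannian manifold $M^n$ of positive sectional curvature. Suppose there is a fixed point near which every isotropy group has an odd number of components.
\begin{enumerate}
\item For $d=9$, the cohomology ring of $M$ is that of $\s^n$, $\CP^{\frac n2}$, or $\HP^{\frac n4}$.
\item For $d=6$, the same holds up to degree $\frac n3$.
\end{enumerate}
\end{main}

The meaning of (2) is made precise in Definition \ref{def:standard}. As in \cite{KWW2}, the proof gives the slightly better degree $n-4\lfloor\frac n6\rfloor+2$.

The weights of the isotropy representation form a regular matroid, and its cocircuits correspond to fixed-point components of circles. The combinatorial input to Theorem \ref{thm:main} is the following estimate from \cite{KWW2}, which we also reprove.

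\begin{main}\label{thm:cogirth}
A regular matroid of rank $1\le d\le 9$, with non-negative weights $\lambda$ on its ground set $E$, has a cocircuit of weight at most $\lambda(E)/\ell(d)$, where
\[
\begin{array}{c|c|c|c|c|c|c|c|c|c}
d&1&2&3&4&5&6&7&8&9\\\hline
\ell(d)&1&3/2&2&9/4&5/2&3&3&3&4
\end{array}.
\]
\end{main}

The original proof of Theorem \ref{thm:main} has two long parts. The first is Theorem \ref{thm:cogirth} for graphs with Betti number nine. It passes through the sharp bound for Betti number seven, uses the list of minimal cubic graphs that do not embed in the projective plane \cite{GH}, and ends by embedding graphs case by case in the torus or the Klein bottle. We show instead, by linear programming duality, that a counterexample may be taken to be cubic with a shortest cycle through exactly seven vertices. What is left after removing this cycle is essentially a theta graph with seven leaves, and it can be treated by hand. No classification of graphs is used. The sharp constants in ranks seven and eight are not needed, and we do not recover them.

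The second long part is the case $d=6$. There, six involutions are followed through Seymour's decomposition \cite[Theorem 3.14]{KWW2}, and the possible weights of three of them are then examined in turn. Douthitt, Israel, and Kennard \cite{DIK} recently reproved and strengthened the resulting estimate for three involutions by checking the eleven maximal simple regular matroids of rank six. We observe that the estimates needed for the geometry follow from Theorem \ref{thm:cogirth} itself, by raising at most three weights (Lemma \ref{lem:three}). The geometric argument then consists of one transverse intersection and two applications of Lemma \ref{lem:step}.

The main results we quote are the theorems of Tutte and Seymour on regular matroids, Wilking's Connectedness and Periodicity Lemmas, and two theorems of Nienhaus. All of them are also quoted in \cite{KWW2}. No result of that paper is assumed, but we keep its overall strategy and several of its short arguments, as indicated below.

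Section \ref{sec:graphs} treats graphs. Section \ref{sec:matroids} contains the proof of Theorem \ref{thm:cogirth} and the estimates in rank six. Section \ref{sec:geometry} sets up the geometric tools, and Section \ref{sec:proof} completes the proof of Theorem \ref{thm:main}.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Short cycles in graphs of small Betti number}\label{sec:graphs}

Graphs are finite and may have loops and multiple edges. We call a length function $\lambda\colon E(G)\to[0,\infty)$ \emph{admissible} if every cycle has length at least one. This section proves the cographic case of Theorem \ref{thm:cogirth}.

\begin{theorem}\label{thm:graphs}
Let $1\le b\le 9$. If $G$ has first Betti number at least $b$ and $\lambda$ is admissible, then $\lambda(G)\ge\ell(b)$.
\end{theorem}

\subsection{Reductions and the cases $b\le 8$}

This subsection follows \cite[Section 2]{KWW2}. After deleting edges, the Betti number equals $b$. We may join components by edges of length zero, delete leaves, suppress vertices of degree two, and split a vertex into two vertices joined by an edge of length zero. These operations preserve $b$ and admissibility and do not increase $L=\lambda(G)$. For $b\ge2$ we may therefore take $G$ to be connected and cubic, with $2b-2$ vertices and $3b-3$ edges.

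We use induction on $b$, the case $b=1$ being trivial. For $b=2$, each edge lies in at most two of the three non-zero elements of $H_1(G;\Z_2)$, so $2L\ge3$.

Let $3\le b\le6$. If some cycle has at most two edges, deleting them gives $L\ge1+\ell(b-2)\ge\ell(b)$, so assume $G$ is simple. Deleting a vertex with its three edges lowers the Betti number by at most two. Averaging over the vertices gives $L\ge\frac{b-1}{b-2}\ell(b-2)$, which suffices for $b\le5$. For $b=6$, deleting two adjacent vertices with their five edges lowers the Betti number by at most three. Averaging over the fifteen choices gives $\frac23L\ge\ell(3)$, so $L\ge3$. The cases $b=7,8$ follow.

\subsection{A shortest cycle with seven vertices}

We turn to $b=9$. The dual solution in the next proof is the usual optimality condition for the weighted girth; compare Jakobson and Rivin \cite[Section 4]{JR}.

\begin{lemma}\label{lem:seven}
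If Theorem \ref{thm:graphs} fails for $b=9$, then it fails for a connected cubic graph with Betti number nine that contains a cycle $C$ of length one with exactly seven vertices.
\end{lemma}

\begin{proof}
Take a connected counterexample $G$ with Betti number nine, and choose an admissible $\lambda$ minimizing $L=\lambda(G)<4$. The edges of length zero form a forest and include all bridges. Contract them and suppress vertices of degree two. Now all lengths are positive and all degrees are at least three. Moreover $\lambda$ is still minimizing, because an admissible function on the new graph lifts to one on the old graph with the same total length.

By linear programming duality and complementary slackness, there are numbers $y_C\ge0$, indexed by the cycles of length one, with
\[\sum_Cy_C=L\qquad\text{and}\qquad\sum_{C\ni e}y_C=1\quad\text{for every edge }e.\]
In particular $\sum_{C\ni v}y_C=\frac12\deg v\ge\frac32$ for every vertex $v$. Since $\sum_v(\deg v-2)=16$,
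\[\sum_Cy_C\sum_{v\in C}(\deg v-2)\ge24>6L.\]
Hence some cycle $C$ of length one satisfies $\sum_{v\in C}(\deg v-2)\ge7$.

We claim that $C$ has at most seven vertices. At each of them, mark one half-edge not in $C$. A cycle $C'$ of length one contains at most two marked half-edges. This is clear if $C'$ meets $C$ in at most two vertices. Otherwise the common vertices cut $C'$ into at least three paths of positive length. Each path that is not an edge of $C$ has length at least $\frac12$, since it forms a cycle with the shorter arc of $C$ between its ends. So there is at most one such path, and the assertion follows. Summing with the weights $y_{C'}$, the number of marks is at most $2L<8$.

Finally, make $G$ cubic by splitting vertices along edges of length zero. This can be done so that a vertex $v$ of $C$ turns into any prescribed number of vertices of $C$ between $1$ and $\deg v-2$. We can thus arrange a total of seven.
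\end{proof}

Fix $G$ and $C$ as in the lemma, and let $R$ be obtained from $G$ by deleting the edges of $C$. The seven vertices of $C$ are the leaves of $R$, all other vertices are trivalent, and $\chi(R)=16-17=-1$. We will reach a contradiction by showing that
\begin{equation}\label{eq:goal}
2\lambda(R)\ge6.
\end{equation}

\subsection{Faces and tours}

As in \cite{KWW2}, we estimate length by summing over the faces of a surface. The difference is that we only need a surface containing $R$.

A \emph{thickening} of $R$ is a surface made of a disc for each vertex and a possibly twisted band for each edge. We allow the band of one edge between trivalent vertices to be omitted. The boundary circles trace out closed walks in $R$, called \emph{faces}. They turn back only at leaves, together they visit each leaf once, and their total length is at most $2\lambda(R)$. The \emph{tour} of a face is its cyclic sequence of leaves $(v_1,\dots,v_j)$, and the $j$ pairs $v_iv_{i+1}$ are its \emph{steps}. A face with $j=0$ is \emph{empty}. It contains a cycle, so its length is at least one.

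Let $\delta$ denote distance along $C$. By admissibility, the part of a face from $v_i$ to $v_{i+1}$ has length at least $1-\delta(v_i,v_{i+1})$. So the face has length at least
\[j-D,\qquad\text{where }D=\sum_i\delta(v_i,v_{i+1}).\]
View $C$ as a round circle of length one. A random diameter separates $v$ from $w$ with probability $2\delta(v,w)$; this is Crofton's formula. Hence $2D$ is the expected number of steps crossing the diameter. A tour crosses an even number of times, so $D\le\lfloor j/2\rfloor$, and
\begin{equation}\label{eq:face}
\text{a face with $j$ leaves has length at least }\max\{1,\lceil j/2\rceil\}.
\end{equation}

Call a tour \emph{convex} if it visits its leaves in their cyclic order on $C$, in either direction. A \emph{window} is a set of three consecutive vertices of $C$.

\begin{lemma}\label{lem:criteria}
Each of the following implies \eqref{eq:goal}.
\begin{enumerate}
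\item[(a)] Some thickening has two empty faces.
\item[(b)] Some thickening has faces with $0$, $3$, and $4$ leaves, and the last tour is convex.
\item[(c)] Some thickening has faces with $0$, $1$, and $6$ leaves, and no diameter is crossed by all six steps of the last tour.
\item[(d)] There are $s\ge1$ thickenings, each with an empty face, such that every window contains at least $s$ of their steps, counted with multiplicity.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the total length is at least $2+4$ by \eqref{eq:face}. The last tour has $D\le1$ in (b) and $D\le2$ in (c), which gives $1+2+3$ and $1+1+4$.

In (d), one side of any diameter contains either at most two leaves or exactly a window. Each leaf accounts for $2s$ ends of steps, so in both cases at most $4s$ steps cross. The numbers $D$ therefore sum to at most $2s$, and $2s\lambda(R)\ge s+7s-2s$.
\end{proof}

Two cycles of $R$ that are disjoint, or whose intersection is a single edge, are faces of a common thickening: draw them as boundaries of discs with disjoint interiors, and attach all other bands from outside. By (a), we may assume there is no such pair.

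Then only one of the $c$ components of $R$ contains a cycle, and its Betti number is $c+1$. Pruning its trees and suppressing vertices of degree two leaves a cubic graph $K$ with $3c$ edges. Both sides of a cut of $K$ with at most two edges would contain cycles, so $K$ is $3$-edge-connected. By Menger's theorem, and because $K$ is cubic, every edge of $K$ is the intersection of two cycles. Hence a tree of $R$ is attached to the interior of every edge of $K$. The other components of $R$ have at least two leaves each, so $3c+2(c-1)\le7$. We conclude that $c=1$ and that $K$ is the theta graph.

\subsection{Theta graphs with seven leaves}

Now $R$ consists of three \emph{arms} $A$, $B$, $X$ from a vertex $p$ to a vertex $q$, together with trees, called \emph{branches}, attached to their interiors. The numbers of leaves on the arms are
\[(1,1,5),\qquad(1,2,4),\qquad(2,2,3),\qquad\text{or}\qquad(1,3,3).\]
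A plane drawing of $R$ gives a thickening with three faces $AB$, $AX$, and $BX$. Each branch may be drawn in either of the two faces bordering its arm.

We may assume that no edge cuts off a tree with exactly three of the leaves. Indeed, omit the band of such an edge. Two of the arms carry at least three of the other four leaves, and we draw these in one face. Then \eqref{eq:face} gives total length at least $2+2+1+1$.

A \emph{cherry} is a pair of leaves with a common neighbor.

\begin{lemma}\label{lem:cherry}
If $R$ has a cherry, then \eqref{eq:goal} holds.
\end{lemma}

\begin{proof}
Let $\{u,u'\}$ be a cherry, say on $X$. Its leaves are consecutive in their tour and can be drawn in either order. They cut $C$ into two arcs, which we call \emph{sides}. A tour consisting of $u$, $u'$, and two leaves on the same side is convex for one of the two orders. By (b), it suffices to draw four such leaves in one face and the other three in a second face.

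\step{Case 1:} Every arm has at least two leaves.

If $X$ has just two, omit the band joining the cherry to $X$, draw the other leaves in $AB$, and apply (a). So we may assume that $X$ carries the cherry and, as a separate branch, one more leaf $x$, and that $A$ and $B$ each carry two separate leaves. If one of these four is on the side of $x$, draw it in a face with all of $X$, and draw the remaining three in $AB$. Otherwise the two leaves of $A$ are on the same side. Draw them with the cherry in $AX$, and draw the rest in $BX$.

\step{Case 2:} The arm $A$ has a single leaf $a$.

Draw the other six leaves in $BX$, with tour $(u,u',z_1,z_2,z_3,z_4)$. By (c), we may assume that every such drawing gives a tour alternating across some diameter. Applying this to both orders of the cherry, we see that $\{u,z_1,z_3\}$ and $\{u',z_1,z_3\}$ are both consecutive on $C$ among the six leaves. So $z_1,z_3$ lie on one side and $z_2,z_4$ on the other. Exchanging the leaves of a second cherry would destroy this property, so there is no second cherry. As no edge cuts off three leaves, each $z_i$ is then a branch by itself.

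Reversing the tour if necessary, we may assume $a$ is on the side of $z_1$ and $z_3$. If one of these two belongs to $X$, draw it with $a,u,u'$ in $AX$, and draw the rest in $BX$. Otherwise draw $a,z_1,z_3$ in $AB$ and $u,u',z_2,z_4$ in $BX$.
\end{proof}

\begin{lemma}\label{lem:nocherry}
If $R$ has no cherry, then \eqref{eq:goal} holds.
\end{lemma}

\begin{proof}
Each branch is now a single edge. Identify the arms with their sequences of leaves $(a_i)$, $(b_i)$, $(x_i)$, read from $p$ to $q$, and let a bar denote reversal. For any partition of $X$ into two subsequences $X'$ and $X''$, there are thickenings with an empty face and with tours
\begin{equation}\label{eq:tours}
(A,\overline{X'})\ \text{ and }\ (B,\overline{X''}),\qquad\text{or}\qquad(A,\overline{X'},B,\overline{X''}).
\end{equation}
The first is a plane drawing, and the second arises from it by twisting the band of $X$ at $p$. The same holds with the arms permuted. By (b), we may assume that no plane drawing of this form has a convex tour with four leaves. This has two consequences.
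\begin{enumerate}
\item[(i)] If an arm is $(b_1,b_2)$, then the indices of the leaves $x_i$ of another arm decrease along each of the two arcs of $C$ from $b_1$ to $b_2$. Otherwise some tour $(b_1,b_2,x_j,x_i)$ with $i<j$ is convex.
\item[(ii)] If an arm is $(x_1,x_2,x_3)$, then $x_1$ and $x_3$ are adjacent on $C$. Otherwise the arc between them that avoids $x_2$ contains a leaf $z$, and $(x_1,x_2,x_3,z)$ is convex.
\end{enumerate}
Name the arms so that $|A|\le|B|\le|X|$, and write $A=(a)$ if $|A|=1$.

\step{Case $(1,1,5)$.} Cut $C$ open at $a$. Five points on a line contain a monotone subsequence $X'$ of length three \cite{ES}. Then $(a,\overline{X'})$ is convex, contrary to assumption.

\step{Case $(1,2,4)$.} The tours $(a,x_4,x_i,x_1)$ for $i=2,3$ are not convex, so $x_2$ and $x_3$ lie on the arc between $x_1$ and $x_4$ that contains $a$. The tour $(X)$ is not convex either, so the cyclic order is $x_1,x_3,x_2,x_4$. The index then has two local maxima around $C$, whereas (i) allows only one.

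\step{Case $(2,2,3)$.} By (ii), we can number the vertices of $C$ consecutively so that $x_1=1$ and $x_3=7$. By (i), we have $a_2<x_2<a_1$ and $b_2<x_2<b_1$. So $x_2=4$, and we may assume $a_2=2$ and $b_2=3$. Since $(A,\overline B)$ is not convex,
\[A=(5,2),\qquad B=(6,3),\qquad X=(1,4,7).\]
Twisting $X$ or $B$ as in \eqref{eq:tours} gives the following two tours. The table lists their numbers of steps in each window.
\[
\begin{array}{c|ccccccc}
&123&234&345&456&567&671&712\\\hline
(5,2,7,1,6,3,4)&0&1&2&1&0&2&2\\
(5,2,3,1,4,7,6)&2&1&0&1&2&1&0
\end{array}
\]
Hence (d) applies with $s=2$.

\step{Case $(1,3,3)$.} By (ii), both $\{b_1,b_3\}$ and $\{x_1,x_3\}$ are adjacent pairs on $C$. Consider the two plane drawings with tours
\[(B,x_2),\ (a,x_3,x_1)\qquad\text{and}\qquad(X,b_2),\ (a,b_3,b_1).\]
Their steps include every pair with one member in $\{a,b_2,x_2\}$ and the other in $\{b_1,b_3,x_1,x_3\}$. So (d) applies with $s=2$, unless one of these two sets contains a window. In that case we can number $C$ consecutively so that
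\[\{b_1,b_3\}=\{1,2\},\qquad\{a,b_2,x_2\}=\{3,4,5\},\qquad\{x_1,x_3\}=\{6,7\}.\]
Exchanging $B$ with $X$ and reversing the numbering if necessary, we have $a\neq3$. Exchanging $p$ with $q$ if necessary, we have $x_3=6$. Now take the twisted tour
\[(a,6,7,b_1,b_2,b_3,x_2).\]
The window $123$ contains the step $b_2b_3$ or $b_3x_2$. The window $234$ contains a step from $2$ to $b_2$, or else the step $x_2a$. The windows $345$, $456$, $567$, $671$, and $712$ contain the steps $x_2a$, $a6$, $67$, $67$, and $7b_1$, respectively. So (d) applies with $s=1$.
\end{proof}

This proves \eqref{eq:goal}, and with it Theorem \ref{thm:graphs}.

\section{Light cocircuits in regular matroids}\label{sec:matroids}

\subsection{Background and the proof of Theorem \ref{thm:cogirth}}

We refer to \cite{Oxley} for matroid theory. By a theorem of Tutte, a matroid is regular if and only if it is representable over both $\Z_2$ and $\Q$ \cite[Theorem 6.6.3]{Oxley}. Restrictions and contractions of regular matroids are regular. The Fano matroid $\Z_2^3\setminus\{0\}$ is not regular.

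We present a regular matroid of rank $d$ as a finite family $E$ of linear forms spanning $(\Z_2^d)^*$. Each non-zero $\iota\in\Z_2^d$ defines a \emph{cocycle}
\[C_\iota=\{e\in E\mid e(\iota)\ne0\}.\]
The complement of a cocycle is a flat. The minimal cocycles are the cocircuits, and their complements are the flats of rank $d-1$. The cocycles disjoint from a set $Z\subseteq E$ are those of the contraction $E/Z$, which has ground set $E\setminus Z$ and rank $d-\rk Z$.

We use Seymour's theorem in the following form (see also \cite[Chapter 13]{Oxley}). Here $R_{10}$ consists of the ten vectors in $\Z_2^5$ with exactly three non-zero entries.

\begin{theorem}[Seymour \cite{Seymour}]\label{thm:seymour}
If a regular matroid $E$ of rank $d$ is not graphic, cographic, or isomorphic to $R_{10}$, then there are $j\in\{1,2,3\}$ and a partition $E=E_1\sqcup E_2$ with
\[\rk E_1+\rk E_2\le d+j-1,\]
where each part has at least $j$ elements, and at least six if $j=3$.
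\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:cogirth}]
The argument is essentially that of \cite[Section 3]{KWW2}. After scaling, we assume that every cocycle has weight at least one, and we show $\lambda(E)\ge\ell(d)$ by induction on $d$. Discarding zero forms and merging equal ones, we may assume the matroid is simple.

The cographic case is Theorem \ref{thm:graphs}. In the graphic case, the $d+1$ vertex stars of a connected graph are cocycles covering each element twice, so $\lambda(E)\ge\frac{d+1}2\ge\ell(d)$. In $R_{10}$, the five sets on which a given coordinate vanishes are cocycles covering each element twice, so $\lambda(E)\ge\frac52$.

Otherwise take a partition as in Theorem \ref{thm:seymour}, and put $d_1=d-\rk E_2$ and $d_2=d-\rk E_1$. As the matroid is simple and binary, $\rk E_i\ge j$. Hence $1\le d_i<d$ and $d_1+d_2\ge d-j+1\ge d-2$. The induction hypothesis for $E/E_2$ and $E/E_1$ gives
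\[\lambda(E)=\lambda(E_1)+\lambda(E_2)\ge\ell(d_1)+\ell(d_2).\]
By the table, this is at least $\ell(d)$ unless $d=4$ and $d_1=d_2=1$. In that case $j=3$, and $E$ has at least twelve elements lying in two hyperplanes of $(\Z_2^4)^*$. This is impossible, as their union has at most eleven non-zero vectors.
\end{proof}

\subsection{Choosing three involutions in $\gT^6$}

Let $d=6$, and assume all weights are positive. Choose $\iota_1,\iota_2,\iota_3\in\Z_2^6$ successively, so that $C_i=C_{\iota_i}$ has the least possible weight subject to $\iota_i$ not lying in the span of its predecessors. Put
\[k_i=\lambda(C_i)\qquad\text{and}\qquad m=\lambda(C_1\cap C_2).\]
Then $k_1\le k_2\le k_3$. Also $k_2\le\lambda(C_{\iota_1+\iota_2})=k_1+k_2-2m$, so $2m\le k_1$.

\begin{lemma}\label{lem:three}
We have $k_1+k_2+k_3\le\lambda(E)$ and $m+2k_3\le\lambda(E)$.
\end{lemma}

\begin{proof}
The sets $C_1\setminus C_2$ and $C_2\setminus C_1$ have weight at least $\frac12k_1\ge m$. Pick elements $e_1$ and $e_2$ in them. The only cocycles that can weigh less than $k_3$ are $C_1$, $C_2$, and $C_{\iota_1+\iota_2}$.

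Raise the weight of $e_i$ by $k_3-k_i$ for $i=1,2$. Then all cocycles weigh at least $k_3$, and Theorem \ref{thm:cogirth} gives $3k_3\le\lambda(E)+2k_3-k_1-k_2$. This is the first inequality.

Return to the original weights. None of the three exceptional cocycles avoids both $e_1$ and $e_2$, so Theorem \ref{thm:cogirth} for the rank four matroid $E/\{e_1,e_2\}$ gives
\[\tfrac94k_3\le\lambda(E).\]
This suffices if $m=0$. Otherwise pick $e_0\in C_1\cap C_2$, and raise the weights of $e_0$, $e_1$, and $e_2$ by $\frac12k_3-m$ each. Again all cocycles weigh at least $k_3$, so
\[\tfrac32k_3+3m\le\lambda(E).\]
Adding the two displayed inequalities with factors $\frac23$ and $\frac13$ finishes the proof.
\end{proof}

\section{From fixed-point components to rational cohomology}\label{sec:geometry}

In this section, $M^n$ and $\gT^d$ are as in Theorem \ref{thm:main}, with $d\in\{6,9\}$ and fixed point $o$.

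\begin{definition}\label{def:standard}
A closed, oriented manifold $N$ is \emph{standard} if it has the cohomology ring of a sphere or of a complex or quaternionic projective space. It is \emph{standard up to degree $c$} if there is a class $x\in H^g(N)$, $g\in\{2,4\}$, whose powers span the cohomology in degrees less than $c$, and if either $x=0$, or else $g$ divides $\dim N$ and $x^j\ne0$ whenever $gj\le c$.
\end{definition}

By Poincar\'e duality,
\begin{equation}\label{eq:half}
\text{if $N$ is standard up to degree $\tfrac12\dim N+2$, then $N$ is standard.}
\end{equation}
Indeed, the Betti numbers are the right ones. If $x\ne0$, its first power of degree at least $\frac12\dim N$ is non-zero, and so pairs non-trivially with another power of $x$.

\subsection{Strata, connectedness, and periodicity}

Write $T_oM=V_0\oplus\bigoplus_{e\in E}V_e$, where $\gT^d$ acts trivially on $V_0$ and each $V_e$ is a plane with non-zero weight $w_e\in\Z^d$. For $Z\subseteq E$, the group $\gH_Z=\bigcap_{e\in Z}\ker w_e$ is the isotropy group of points arbitrarily close to $o$, and all isotropy groups near $o$ have this form. Its component group is dual to the torsion subgroup of $\Z^d/\langle w_e\mid e\in Z\rangle$. Since this has odd order, the weights in $Z$ have the same rank over $\Z_2$ as over $\Q$. So, as observed in \cite{KWW2}, $E$ is a regular matroid of rank $d$. We give every element weight $\lambda(e)=2$, so that $\lambda(E)\le n$.

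For a flat $Z$ of rank $r$, the identity component of $\gH_Z$ is a torus of dimension $d-r$. We call its fixed-point component through $o$ the \emph{stratum} of $Z$, and we say that it has rank $r$. It is a closed, orientable, totally geodesic submanifold with tangent space $V_0\oplus\bigoplus_{e\in Z}V_e$, so its codimension is the even number $\lambda(E\setminus Z)$. If $F\subsetneq P$ are strata, then $F$ is a fixed-point component of a circle acting on $P$. In particular its normal bundle in $P$ has a complex structure.

\begin{theorem}[Connectedness Lemma, \cite{Wilking}]\label{thm:CL}
Let $P^p$ be closed and positively curved, and let $A^{p-k}$ and $B^{p-l}$ be fixed-point components of non-trivial isometric circle actions on $P$. Then $A\to P$ is $(p-2k+2)$-connected. If $k\le l$ and $k+l\le p$, then $A\cap B\to B$ is $(p-k-l)$-connected.
\end{theorem}

Without the assumption $k\le l$, and also for $B=P$, it follows that
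\begin{equation}\label{eq:CL}
A\cap B\to B\quad\text{is }\min\{p-k-l,\ p-2k+2\}\text{-connected.}
\end{equation}
Indeed, if $k>l$, then $k\ge l+2$ and the minimum is $c=p-2k+2$. The composition $A\cap B\to A\to P$ is $c$-connected, and $B\to P$ is $(c+1)$-connected. In our applications the minimum is positive, so the intersections are connected and are again strata.

\begin{theorem}[Periodicity Lemma, \cite{Wilking}]\label{thm:PL}
Let $F^{p-k}\to P^p$ be a $(p-k-l)$-connected inclusion of closed, oriented manifolds, with $p-k-2l>0$. There is a class $e\in H^k(P)$ such that $e\colon H^i(P)\to H^{i+k}(P)$ is onto for $l\le i<p-k-l$ and one-to-one for $l<i\le p-k-l$.
\end{theorem}

The next two statements improve results of \cite{Kennard} and \cite{KWW1}, respectively.

\begin{theorem}[Nienhaus \cite{Nienhaus}]\label{thm:N}
\leavevmode
\begin{enumerate}
\item Let $F^{p-k}\to P^p$ be a $(p-k)$-connected inclusion of closed, oriented manifolds with complex normal bundle and $8\le2k\le p$. There is a class $z\in H^4(P)$ such that $z\colon H^i(P)\to H^{i+4}(P)$ is onto for $0\le i<p-4$ and one-to-one for $0<i\le p-4$.
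\item Every fixed-point component of an effective isometric $\gT^4$-action on a closed, oriented, positively curved manifold is standard.
\end{enumerate}
\end{theorem}

A stratum of rank at most two is a fixed-point component of a torus of dimension at least four, hence also of a generic $\gT^4$ in it. Such strata are therefore standard.

\subsection{Transverse intersections}

The two lemmas in this subsection follow the arguments of \cite[Section 5]{KWW2}.

\begin{lemma}\label{lem:low}
Let $B$ be a stratum of dimension at least four. Every non-zero class in $H^2(B)$ has non-zero square. If $\dim B$ is odd, then $H^3(B)=0$.
\end{lemma}

\begin{proof}
We use induction on the rank $r$ of $B$. For $r\le2$, the stratum is standard and the claims hold. For $r\ge3$, Theorem \ref{thm:cogirth} applied to the flat of $B$ gives a stratum $B'\subseteq B$ of rank $r-1$ and codimension at most $\frac12\dim B$. Note that $\dim B'\ge2(r-1)\ge4$. The inclusion is $2$-connected, and it is $3$-connected if $\dim B$ is odd. So restriction to $B'$ is injective in the relevant degree, and both claims pass from $B'$ to $B$.
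\end{proof}

\begin{lemma}\label{lem:transverse}
Let $A$ and $B$ be strata meeting transversely inside a stratum $P$, in which they have codimensions $0<k\le l$. If $k\le\dim(A\cap B)$, then $B$ and $A\cap B$ are standard.
\end{lemma}

\begin{proof}
Put $F^f=A\cap B$. The inclusion $F\to B$ is $f$-connected and has codimension $k\le f$. Let $e\in H^k(B)$ be given by the Periodicity Lemma. If $e=0$, then $H^i(B)=0$ for $0<i\le f$, so $B$ and $F$ are rational spheres.

Assume $e\ne0$, and recall that $H^1(B)=0$ by Myers' theorem. If $k=2$, periodicity shows at once that $B$ is a rational complex projective space. If $k\ge4$, the class $z$ of Theorem \ref{thm:N} is non-zero, and it gives isomorphisms $H^i(B)\cong H^{i+4}(B)$ for $0\le i\le\dim B-4$. Then $\dim B$ is even, since otherwise the top cohomology would be isomorphic to $H^1(B)$ or $H^3(B)$, and the latter vanishes by Lemma \ref{lem:low}.

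If $H^2(B)=0$, then $4$ divides $\dim B$ and $H^3(B)\cong H^{\dim B-1}(B)=0$. So $B$ is a rational quaternionic projective space. If $0\ne y\in H^2(B)$, then $y^2$ is a non-zero multiple of $z$ by Lemma \ref{lem:low}. So $y$ embeds $H^2(B)$ in $H^4(B)\cong\Q$ and $H^3(B)$ in $H^5(B)=0$, and $B$ is a rational complex projective space.

As $e\ne0$, the degree of the generator of $H^*(B)$ divides $k$ and hence $f$. Thus $H^i(B)\to H^i(F)$ is bijective for all $i\le f$, and $F$ is standard too.
\end{proof}

\subsection{Lifting standard cohomology}

The next lemma is a variant of one in \cite[Section 4.2]{KWW2}. It needs only a $k$-connected map, which lets us treat the borderline cases together with the others.

\begin{lemma}\label{lem:lift}
Let $F^{p-k}\subseteq P^p$ be strata with $0<3k\le p$. Suppose there is a $k$-connected map $S\to P$, where $S$ is standard, $\dim S>k$, and $\dim S\equiv p\bmod2$. Then $P$ is standard up to degree $c=p-2k+2$, and $F$ is standard.
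\end{lemma}

\begin{proof}
Write $H^i=H^i(P)$, and note that $c\ge k+2$. The inclusion $F\to P$ is $c$-connected. Hence there is a class $e\in H^k$ such that $e\colon H^i\to H^{i+k}$ is onto for $k-2\le i<c$ and one-to-one for $k-2<i\le c$. If $H^i=0$ for $0<i\le k$, then $e=0$, so $H^i=0$ for $0<i\le c$ and we take $x=0$.

Otherwise $S$ is a rational projective space of dimension at least $k+2$, and $p$ is even. The generator of $H^*(S)$ comes from a class $x\in H^g$. The powers of $x$ span the cohomology of $P$ in degrees at most $k$, and they are non-zero in degrees at most $k+2$. One of them has degree $k$ or $k+2$, so $e\ne0$. Hence $g$ divides $k$, and after scaling $e=x^{k/g}$. It follows that $x$ is one-to-one on $H^i$ for $k-2<i\le c$, so $x^j\ne0$ for $gj\le c$.

Next, $H^{i+g}=xH^i$ for $k-2\le i\le c-g$. To see this, let $v\in H^{i+g}$ and write $x^{k/g-1}v=ew$ with $w\in H^i$. Then $e(v-xw)=0$, so $v=xw$.

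If $g=2$, this proves the claim about $P$. If $g=4$, it shows that the powers of $x$ span $H^i$ for all $i\le c$ with $i\not\equiv1\bmod4$, and that the other groups in this range vanish if $H^{k+1}$ does. By Poincar\'e duality, $eH^{p-2k}=H^{p-k}\ne0$. As $p$ is even, it follows that $4$ divides $p$. Therefore
\[H^{k+1}\cong H^{p-k-1}=eH^{p-2k-1}=0.\]

So $P$ is standard up to degree $c$. The same holds for $F$, since $F\to P$ is $c$-connected and $g$ divides $k$ if $x\ne0$. Finally $c\ge\frac12\dim F+2$, so \eqref{eq:half} applies.
\end{proof}

\begin{lemma}\label{lem:step}
Let $F\subseteq P$ be strata with $m=\dim P-\dim F>0$, and let $N$ be a stratum of codimension $k$ in $M$. Assume that
\[m\le k,\qquad m+k\le\dim F,\qquad m+2k\le n.\]
If $N$ is transverse to $F$, or if $F\cap N$ is standard, then $F$ is standard.
\end{lemma}

\begin{proof}
The inequalities give $3m\le\dim P$. By Theorem \ref{thm:CL} and \eqref{eq:CL}, they also show that $F\cap N\to F$, $F\to P$, and $P\cap N\to P$ are $m$-connected.

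If $N$ is not transverse to $F$, then $\dim(F\cap N)>\dim F-k\ge m$, and Lemma \ref{lem:lift} applies with $S=F\cap N$. If it is, then $F$ and $P\cap N$ meet transversely in $P$, with codimensions $m\le k$ and with intersection of dimension at least $m$. By Lemma \ref{lem:transverse}, $S=P\cap N$ is standard. Its dimension is at least $2m$, so Lemma \ref{lem:lift} applies again.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Proof of (2)}

Let $d=6$. Take $\iota_i$, $C_i$, $k_i$, and $m$ as in Lemma \ref{lem:three}, and let $N_i$ be the stratum of $E\setminus C_i$. It has codimension $k_i$, and
\begin{equation}\label{eq:k}
2m\le k_1\le k_2\le k_3,\qquad k_1+k_2+k_3\le n,\qquad m+2k_3\le n.
\end{equation}

\step{Claim 1:} If $m>0$, then $F=N_1\cap N_2\cap N_3$ is standard.

\begin{proof}[Proof of Claim 1]
By \eqref{eq:CL} and \eqref{eq:k}, $F$ is connected, so it is the stratum of the flat $Z=E\setminus(C_1\cup C_2\cup C_3)$. This flat has rank at most three, and by Theorem \ref{thm:N} we may assume equality. The contraction $E/Z$ is then represented by the vectors
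\[\bar e=(e(\iota_1),e(\iota_2),e(\iota_3))\in\Z_2^3.\]
The set $W$ of non-zero vectors that occur spans $\Z_2^3$. It has at most six elements, because the Fano matroid is not regular. For $w\in W$, let $m_w$ be the total weight of the elements with $\bar e=w$, and let $|w|$ be the number of non-zero entries of $w$. Since $\sum_w|w|\,m_w=k_1+k_2+k_3\le n$, we have
\[\dim F=n-\sum_wm_w\ge\sum_w(|w|-1)m_w.\]
In particular, $m_w\le\dim F$ whenever $|w|\ge2$.

There are distinct $u,v\in W$ with $|u|\ge2$ and $u+v\notin W$. Indeed, since $m>0$, some $t\in W$ has $|t|\ge2$. If we cannot take $u=t$, then $W\setminus\{t\}$ is invariant under adding $t$, so
\[W=\{t,\ w,\ w+t,\ w',\ w'+t\}\]
for some basis $t,w,w'$. One of the last four vectors is not a unit vector. Take it as $u$, and take $v$ from the other pair.

The elements with $\bar e\in\{0,u,v\}$ form a flat. Inside its stratum, the strata of the flats $\{\bar e\in\{0,u\}\}$ and $\{\bar e\in\{0,v\}\}$ meet transversely in $F$, with codimensions $m_v$ and $m_u$. The smaller of these is at most $\dim F$, so Lemma \ref{lem:transverse} applies.
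\end{proof}

\begin{remark}
The choice of $u$ and $v$ is a weighted form of the $\gS^1$-splitting of \cite{KWW1} in rank three. Claim 1 also follows from Lemma \ref{lem:low} and the recent description of fixed-point components of $\gT^3$-actions by Nienhaus and Wulle \cite{NW}, which we do not need.
\end{remark}

\step{Claim 2:} $N_1$ is standard.

\begin{proof}[Proof of Claim 2]
Suppose first that $m>0$. The stratum $N_1\cap N_2$ has codimension $m$ in the stratum $P$ of $E\setminus C_{\iota_1+\iota_2}$, and its dimension is $n-k_1-k_2+m\ge m+k_3$. By \eqref{eq:k} and Claim 1, Lemma \ref{lem:step} applies to $N_1\cap N_2\subseteq P$ with $N=N_3$. Hence $N_1\cap N_2$ is standard. If instead $m=0$, then $N_2$ is transverse to $N_1$.

In both cases Lemma \ref{lem:step} applies to $N_1\subseteq M$ with $N=N_2$, because $k_1\le k_2$ and $2k_1+k_2\le k_1+2k_2\le n$.
\end{proof}

Since $3k_1\le n$, the inclusion $N_1\to M$ is $k_1$-connected. Lemma \ref{lem:lift}, with $S=F=N_1$ and $P=M$, shows that $M$ is standard up to degree $n-2k_1+2$. As $k_1$ is even, this degree is at least $n-4\lfloor\frac n6\rfloor+2\ge\frac n3+2$. This proves (2).

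\subsection{Proof of (1)}

Let $d=9$. Choose a flat $Z$ of rank three, and let $\gT^6$ be the identity component of $\gH_Z$. Its isotropy groups near $o$ are the groups $\gT^6\cap\gH_Y$ with $Y\subseteq E$. Each is an open subgroup of $\gH_{Z\cup Y}$, and so has an odd number of components. By Claim 2 for this $\gT^6$-action, there is a standard submanifold $S\subseteq M$ of even codimension at most $\frac n3$ whose inclusion is at least $\frac n3$-connected.

By Theorem \ref{thm:cogirth}, the $\gT^9$-action has a stratum $F$ of codimension $0<k\le\frac n4$. Lemma \ref{lem:lift} applies to $F\subseteq M$ and $S$. It shows that $M$ is standard up to degree $n-2k+2\ge\frac n2+2$, so $M$ is standard by \eqref{eq:half}. This completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
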